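# Finite, stable and chaining metrics on quantum channels without amenability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Austad, Bédos, Eidesen, Larsen and Omland constructed extended metrics on completely positive maps from the Kasparov product of two spectral triples. They proved stability when the target algebra has a faithful amenable trace, and chaining for Fourier multipliers of amenable groups. We show that their distance takes the value ∞ for every non-amenable trace, for an AF spectral metric space, and for the lamplighter group with a word length. The AF example answers Kaad's question on external products of spectral metric spaces negatively.

We then replace the minimal tensor norm in their construction by a symmetrized Haagerup norm. The resulting distance needs neither amenability nor a trace. It is stable under arbitrary ancillas and satisfies chaining for Lipschitz channels. For every pair of spectral metric spaces it is bounded and metrizes the weak topology on channels. The key step is that every spectral metric space automatically satisfies a compactness inequality for columns of arbitrary length.

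## 1. Introduction

### 1.1 Setting and previous results

All C\*-algebras are unital. A *spectral triple* $(\mathcal A,H,D)$ over $A\subset B(H)$ consists of a separable Hilbert space $H$, a self-adjoint operator $D$ with compact resolvent, and a dense unital \*-subalgebra $\mathcal A\subset A$. Each $a\in\mathcal A$ preserves $\operatorname{Dom}D$ and has a bounded commutator $\delta(a)=[D,a]$.

A densely defined \*-invariant seminorm $L$ with $L(1)=0$ is a *Lip-norm* if
$$\operatorname{mk}_L(\varphi,\psi)=\sup\{|\varphi(a)-\psi(a)|:L(a)\le1\}$$
metrizes the weak\* topology on states. A triple is *metric*, or a *spectral metric space*, if $a\mapsto\|\delta(a)\|$ is a Lip-norm.

Let $\tau$ be a faithful tracial state on $B$. Let $\mathrm{TC}_\tau(A,B)$ be the set of completely positive maps $F:A\to B$ with $\tau(F(1))=1$. By [ABELO, Theorem 5.15], the formula
$$\omega_F(a\otimes b^{\rm op})=\tau(F(a)b)$$
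embeds this set in the state space of $A\otimes_{\max}B^{\rm op}$. We call the topology inherited from the weak\* topology the *weak topology*.

Suppose $A$ and $B^{\rm op}$ carry spectral triples, with dense subalgebras $\mathcal A$ and $\mathcal B^\circ$. For a seminorm $L$ on $\mathcal A\odot\mathcal B^\circ$, put
$$\Delta_L(F,G)=\sup\{|\omega_F(x)-\omega_G(x)|:x\in\mathcal A\odot\mathcal B^\circ,\ L(x)\le1\}.$$
This makes sense for all linear maps $F,G$. Let $K$ be the commutator seminorm of the external Kasparov product. From general criteria, [ABELO] derives two main results.

* **Stability** (Theorem 7.2 there). If $\tau$ is amenable, then $\Delta_K(\mathrm{id}_n\otimes F,\mathrm{id}_n\otimes G)=\Delta_K(F,G)$. We normalize the trace on $M_n$, so that $\mathrm{id}_n\otimes F$ is a trace channel.
* **Chaining** (Theorem 7.7 there). For a countable amenable group with a proper length function, unital completely positive (UCP) Fourier multipliers satisfy $\Delta_K(G_1F_1,G_2F_2)\le\Delta_K(G_1,G_2)+\Delta_K(F_1,F_2)$.

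These results do not say that $\Delta_K$ is finite. It is finite, and induces the weak topology, if $\tau$ is amenable and $K$ is a Lip-norm on the minimal tensor product.

Kaad [Ka] asked whether the external product of two spectral metric spaces is always a spectral metric space. He proved this when both are *matrix* spectral metric spaces, a condition requiring finite-rank approximations uniformly over all matrix sizes. Austad and Kyed showed that one matrix factor suffices [AK, Theorem 4.2]. They also showed that the matrix condition is automatic for metric length triples of amenable groups, and fails for $\mathbb F_2$. So the best general result available needs both an amenable trace and a matrix hypothesis. Other Wasserstein-type quantities for channels are studied in [DM] and [AJW].

### 1.2 New results

For a finite tuple $s=(s_i)$ in a C\*-algebra, write
$$\|s\|_c=\Big\|\sum s_i^*s_i\Big\|^{1/2},\qquad \|s\|_r=\Big\|\sum s_is_i^*\Big\|^{1/2}.$$
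Maps act on tuples entrywise. The Haagerup norm and its symmetrization are
$$\|z\|_h=\inf\Big\{\|s\|_r\|t\|_c:z=\sum s_i\otimes t_i\Big\},\qquad \|z\|_{sh}=\max(\|z\|_h,\|z^*\|_h),$$
where $(s\otimes t)^*=s^*\otimes t^*$. Our seminorm is
$$\boxed{\Lambda(x)=\|(\delta\otimes\mathrm{id})x\|_{sh}+\|(\mathrm{id}\otimes\delta)x\|_{sh}.}$$

We allow any *reference state* $\rho$ on $B$ in place of $\tau$. This means a state whose GNS representation $\pi$ is faithful and whose GNS vector is separating for $\pi(B)''$. Faithful tracial states are reference states, and every C\*-algebra on a separable Hilbert space has a reference state. The functional $\omega_F$ is defined in this generality in §2.1.

For $\kappa>0$, a linear map $S$ between the dense subalgebras of two triples is *$\kappa$-Lipschitz* if, for all finite tuples $a$,
$$\|Sa\|_\bullet\le\kappa\|a\|_\bullet\quad\text{and}\quad\|\delta Sa\|_\bullet\le\kappa\|\delta a\|_\bullet\qquad(\bullet=r,c).$$

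**Theorem A.** *Let $A$ and $B^{\rm op}$ carry arbitrary spectral triples, and let $\rho$ be a reference state on $B$. Then $\Delta_\Lambda$ is an extended metric on $\mathrm{TC}_\rho(A,B)$ with $\Delta_\Lambda\le\Delta_K$, and the following hold.*

1. ***Finiteness and topology.*** *$\Lambda$ is a Lip-norm on $A\otimes_{\max}B^{\rm op}$ if and only if both triples are metric. In that case $\Delta_\Lambda$ is a bounded metric on $\mathrm{TC}_\rho(A,B)$ and induces the weak topology.*

2. ***Stability.*** *Let $A',B',\rho'$ be any other such data, and let $E\in\mathrm{TC}_{\rho'}(A',B')$. Give $A'\otimes_{\min}A$ and $(B'\otimes_{\min}B)^{\rm op}$ the external product triples, and use the state $\rho'\otimes\rho$. Then for all $F,G\in\mathrm{TC}_\rho(A,B)$,*
$$\Delta_\Lambda(E\otimes F,E\otimes G)=\Delta_\Lambda(F,G).$$

3. ***Chaining.*** *Let $B$ and $C^{\rm op}$ also carry triples, and let $C$ have a reference state. Let $F_i:A\to B$ and $G_i:B\to C$ be completely positive. If $F_1$ restricts to a $\kappa_1$-Lipschitz map $\mathcal A\to\mathcal B$, and $G_2$ has a $\kappa_2$-Lipschitz adjoint (see §2.1), then*
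$$\Delta_\Lambda(G_1F_1,G_2F_2)\le\kappa_1\Delta_\Lambda(G_1,G_2)+\kappa_2\Delta_\Lambda(F_1,F_2).$$

For example, part 1 applies to all hyperbolic groups with word lengths [OR]. It also applies to the standard Podleś sphere [AgK], which has no faithful trace. Remark 5.2 shows that some restriction on the maps in part 3 is unavoidable.

For groups we get a finite metric even when the triple is not metric. Let $\Gamma\ne\{e\}$ be any countable group, $\sigma$ a normalized 2-cocycle, and $\ell$ a proper length function. Let $A=B=C_r^*(\Gamma,\sigma)$, with its canonical trace $\tau$. As in [ABELO], $A$ and $A^{\rm op}$ act on $\ell^2(\Gamma)$ by left and right multiplication, and $D$ is multiplication by $\ell$. For a positive definite function $\phi$ with $\phi(e)=1$, let $M_\phi(\lambda_g)=\phi(g)\lambda_g$.

**Theorem B.** *In this setting, chaining holds with constants $1$, for both $\Delta_\Lambda$ and $\Delta_K$, whenever $F_1,G_2$ are such multipliers and $F_2,G_1$ are arbitrary completely positive maps.*

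*Suppose also that $\ell_0=\min_{g\ne e}\ell(g)>0$. Then on the trace-preserving UCP maps, $\Delta_\Lambda$ is bounded by $1/\ell_0$ and induces the weak topology. Moreover,*
$$\Delta_\Lambda(M_\phi,M_\psi)=\frac12\sup_{g\ne e}\frac{|\phi(g)-\psi(g)|}{\ell(g)}.$$

The next theorem shows that $K$ has to be replaced to obtain these finiteness results.

**Theorem C.** *We have $\Delta_K(\mathrm{id},\tau(\cdot)1)=\infty$ in each of the following cases.*

1. *$\tau$ is any non-amenable faithful tracial state on $B$, and the triples over $B$ and $B^{\rm op}$ are arbitrary.*
2. *$B$ is a certain AF algebra with a faithful tracial state, and both triples are metric. In particular, the external product of two spectral metric spaces can have infinite diameter.*
3. *$B=C_r^*((\mathbb Z/2)\wr\mathbb Z)$, with the word length of a suitable two-element generating set. Here the Connes distance between the trace and the trivial character is also infinite.*

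Part 2 answers Kaad's question negatively. Part 3 lies within the hypotheses of [ABELO, Theorem 7.7]. The first word-length triple that is not metric was found by Klisse [Kl], on the non-amenable group $(\mathbb Z/2)\wr\mathbb F_2$. We know of no earlier amenable example. The slice seminorm used in [ABELO, Corollary 6.13] is at most $2K$ by their Lemma 7.1, so its distance is also infinite in all three cases.

Finally, we determine exactly when $\Delta_K$ itself is stable. As in [ABELO], the enlarged system carries the seminorm of $(D_{A'}\times D_{B'})\times(D_A\times D_B)$.

**Proposition D.** *Let $E,F,G$ be as in Theorem A(2), with $F\ne G$. Then $\Delta_K(E\otimes F,E\otimes G)$ equals $\Delta_K(F,G)$ if $\omega_E$ is continuous for the minimal norm, and equals $\infty$ otherwise.*

Proposition D with $E=\mathrm{id}_n$, and the first assertion of Theorem B, contain Theorems 7.2 and 7.7 of [ABELO] with the amenability hypotheses removed.

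## 2. Preliminaries

Inner products are linear in the first variable. We use Rieffel's criterion [OR, Proposition 1.3]: for any fixed state $\varphi$, the seminorm $L$ is a Lip-norm if and only if
$$\mathcal L_\varphi=\{a:L(a)\le1,\ \varphi(a)=0\}$$
is totally bounded in norm.

### 2.1 The Choi functional of a reference state

Describing completely positive maps through the commutant is classical; see [EL] and [DS]. Let $\rho$ be a reference state on $B$, with GNS data $(\pi,\xi)$ and modular conjugation $J$. The map $c^{\rm op}\mapsto J\pi(c)^*J$ is a representation of $B^{\rm op}$ commuting with $\pi(B)$. Hence
$$\mu_\rho(b\otimes c^{\rm op})=\langle\pi(b)J\pi(c)^*J\xi,\xi\rangle$$
is a state on $B\otimes_{\max}B^{\rm op}$. If $\rho$ is tracial, this value is $\rho(bc)$.

Put $\omega_F=\mu_\rho\circ(F\otimes\mathrm{id})$. Let $\mathrm{TC}_\rho(A,B)$ consist of the completely positive $F$ with $\rho(F(1))=1$. For such $F$, the functional $\omega_F$ is a state on $A\otimes_{\max}B^{\rm op}$, by [BO, Theorem 3.5.3].

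The linear map $F\mapsto\omega_F$ is injective, because the vectors $J\pi(c)^*J\xi$ are dense, $\xi$ is separating, and $\pi$ is faithful. It follows that each $\Delta_L$ is an extended metric on $\mathrm{TC}_\rho(A,B)$.

If $B$ acts faithfully on a separable Hilbert space, any faithful normal state on $B''$ restricts to a reference state. A product of reference states is a reference state on the minimal tensor product, with modular conjugation $J'\otimes J$. Thus, after reordering tensor factors,
$$\omega_{E\otimes F}=\omega_E\otimes\omega_F.\tag{1}$$

An *adjoint* of $G:B\to C$ is a linear map $G^\sharp:\mathcal C^\circ\to\mathcal B^\circ$ such that
$$\mu_{\rho_C}(G(b)\otimes y)=\mu_{\rho_B}(b\otimes G^\sharp y)\qquad(b\in B,\ y\in\mathcal C^\circ).$$
For traces this is the usual adjoint, viewed on the opposite algebras.

### 2.2 The Haagerup norm

The Haagerup norm is injective [ER, §9.2]: if $z\in V\odot W$ for subspaces $V,W$, the defining infimum may be taken over $s_i\in V$ and $t_i\in W$. The same then holds for
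$$\|z^*\|_h=\inf\Big\{\|s\|_c\|t\|_r:z=\sum s_i\otimes t_i\Big\}.$$

In a pair of commuting representations, $\sum s_i\otimes t_i$ becomes a row times a column, in either order. Hence
$$\Big\|\sum s_i\otimes t_i\Big\|_{\max}\le\min(\|s\|_r\|t\|_c,\ \|s\|_c\|t\|_r).\tag{2}$$
In particular $\|z\|_{\min}\le\|z\|_{sh}$ and $\|s\otimes t\|_{sh}=\|s\|\|t\|$. Slicing by a bounded functional $f$ gives
$$\|\delta((f\otimes\mathrm{id})x)\|\le\|f\|\,\|(\mathrm{id}\otimes\delta)x\|_{sh},\tag{3}$$
and similarly in the other leg. Since $\delta(a^*)=-\delta(a)^*$, the seminorm $\Lambda$ is \*-invariant. Also $\Lambda(a\otimes1)=\|\delta a\|$ and $\Lambda(1\otimes b)=\|\delta b\|$.

Suppose a linear map defined on a subspace multiplies row and column norms by at most $\kappa$. By injectivity, applying it to one leg multiplies $\|\cdot\|_{sh}$ by at most $\kappa$. If $S$ is $\kappa$-Lipschitz, this applies to $S$ and to the well-defined map $\delta a\mapsto\delta Sa$. Therefore
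$$\Lambda((S\otimes\mathrm{id})x)\le\kappa\Lambda(x),\qquad \Lambda((\mathrm{id}\otimes S)x)\le\kappa\Lambda(x).\tag{4}$$

A UCP map $F$ with $F(\mathcal A)\subset\mathcal B$ is 1-Lipschitz as soon as $\|\delta Fa\|_c\le\|\delta a\|_c$ for all tuples $a$. In particular, it suffices that $F$ contract the matrix Lipschitz seminorms.

### 2.3 External products

The external product of $(\mathcal A',H',D')$ and $(\mathcal A,H,D)$ is a triple over $A'\otimes_{\min}A$ with dense subalgebra $\mathcal A'\odot\mathcal A$. Its operator is listed below. Here $\gamma',\gamma$ are gradings and $\sigma_1,\sigma_2\in M_2$ are anticommuting self-adjoint unitaries.

| Parities | Operator | $u'$ | $u$ | $w$ |
|---|---|---|---|---|
| even, any | $D'\otimes1+\gamma'\otimes D$ | $1$ | $\gamma'$ | $\gamma'$ |
| odd, even | $D'\otimes\gamma+1\otimes D$ | $\gamma$ | $1$ | $\gamma$ |
| odd, odd | $D'\otimes1\otimes\sigma_1+1\otimes D\otimes\sigma_2$ | $\sigma_1$ | $\sigma_2$ | $\sigma_1$ |

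Suppressing identity factors, the product derivation is
$$\delta_\times X=u'(\delta'\otimes\mathrm{id})X+u(\mathrm{id}\otimes\delta)X.\tag{5}$$
Conjugation by $w$ fixes one summand and negates the other, so
$$(\mathrm{id}\otimes\delta)X=\tfrac12u\big(\delta_\times X\pm w(\delta_\times X)w\big).$$
For tuples $X$ and $a$, and $\bullet=r,c$, we obtain (compare [Ka, §7])
$$\|(\mathrm{id}\otimes\delta)X\|_\bullet\le\|\delta_\times X\|_\bullet,\qquad\|\delta_\times(1\otimes a)\|_\bullet=\|\delta a\|_\bullet.\tag{6}$$
Formula (5) also gives
$$K(x)\le\|(\delta\otimes\mathrm{id})x\|_{\min}+\|(\mathrm{id}\otimes\delta)x\|_{\min}\le\Lambda(x).\tag{7}$$
Hence $\Delta_\Lambda\le\Delta_K$.

## 3. Automatic compactness for columns

Being metric is a condition on single elements. We show that the Leibniz rule and the compact resolvent extend it to columns, uniformly in their length. The free group example in [AK] shows that it does not extend to square matrices.

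**Theorem 3.1.** *Let $(\mathcal A,H,D)$ be a metric spectral triple, and let $\varepsilon>0$. There are $f_1,\dots,f_N\in A^*$ such that, for every $m$ and every $a\in\mathcal A^m$,*
$$\|a\|_c\le\varepsilon\|\delta a\|_c+\|M(a)\|.$$
*Here $M(a)=[f_j(a_i)]$ is a scalar $m\times N$ matrix, with the operator norm.*

*Proof.* Fix $0<\eta\le\frac14\min(1,\varepsilon)$. By Rieffel's criterion, the set
$$\mathcal K=\{h\in\mathcal A:0\le h\le1,\ \|\delta h\|\le2\}$$
is totally bounded. Choose an $\eta^2/3$-net $h_1,\dots,h_p$ in $\mathcal K$. Choose unit vectors $\xi_j\in\operatorname{Dom}D$ with $\langle h_j\xi_j,\xi_j\rangle\ge\|h_j\|-\eta^2/3$. Then
$$\|h\|\le\eta^2+\max_j\langle h\xi_j,\xi_j\rangle\qquad(h\in\mathcal K).\tag{8}$$

Let $T=\eta^{-1}(1+\max_j\|D\xi_j\|)$, and let $P$ be the spectral projection of $D$ for $[-T,T]$. It has finite rank. Choose an orthonormal basis $e_1,\dots,e_d$ of its range, and put
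$$g_{jk}(b)=\langle b\xi_j,e_k\rangle,\qquad q(a)=\Big(\sum_{i,j,k}|g_{jk}(a_i)|^2\Big)^{1/2}.$$

Suppose first that $\|a\|_c\le1$ and $\|\delta a\|_c\le1$. Set $h=\sum_i a_i^*a_i$. Then
$$\delta h=\sum_i\big(a_i^*\delta(a_i)-\delta(a_i)^*a_i\big)$$
has norm at most 2, so $h\in\mathcal K$. Since $Da_i\xi_j=\delta(a_i)\xi_j+a_iD\xi_j$, we have
$$\Big(\sum_i\|Da_i\xi_j\|^2\Big)^{1/2}\le1+\|D\xi_j\|\le\eta T.$$
Thus $\sum_i\|(1-P)a_i\xi_j\|^2\le\eta^2$. By (8),
$$\|a\|_c^2=\|h\|\le\eta^2+\max_j\sum_i\|a_i\xi_j\|^2\le2\eta^2+q(a)^2.$$

By homogeneity, every tuple $a$ therefore satisfies
$$\|a\|_c\le2\eta(\|a\|_c+\|\delta a\|_c)+q(a).$$
As $2\eta\le\frac12$, this gives $\|a\|_c\le\varepsilon\|\delta a\|_c+2q(a)$.

Finally, $q(a)$ is the Hilbert–Schmidt norm of a matrix with $N=pd$ columns, so it is at most $\sqrt N$ times the operator norm. Take $f_1,\dots,f_N$ to be the functionals $2\sqrt N\,g_{jk}$. ∎

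## 4. Proof of Theorem A(1)

If $\Lambda$ is a Lip-norm, then both triples are metric. This follows from Rieffel's criterion applied to the elements $a\otimes1$ and $1\otimes b$.

Conversely, assume both triples are metric. Fix states $\varphi$ on $A$ and $\psi$ on $B^{\rm op}$. The corresponding Lipschitz balls $\mathcal L_\varphi$ and $\mathcal L_\psi$ are totally bounded. Put $\mathcal A_0=\mathcal A\cap\ker\varphi$ and $\mathcal B_0=\mathcal B^\circ\cap\ker\psi$.

**Step 1: centering.** Suppose $\Lambda(x)\le1$ and $(\varphi\otimes\psi)(x)=0$. Put $a=(\mathrm{id}\otimes\psi)x$ and $b=(\varphi\otimes\mathrm{id})x$. By (3), $\|\delta a\|+\|\delta b\|\le1$, so $a\in\mathcal L_\varphi$ and $b\in\mathcal L_\psi$. The element $x-a\otimes1-1\otimes b$ lies in $\mathcal A_0\odot\mathcal B_0$ and has $\Lambda$-seminorm at most 2. It therefore suffices to prove that
$$\Omega=\{x\in\mathcal A_0\odot\mathcal B_0:\Lambda(x)<1\}$$
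is totally bounded in the maximal norm.

**Step 2: splitting off a small part.** Fix $\varepsilon>0$, and take $f_1,\dots,f_N$ from Theorem 3.1. Let $x\in\Omega$. Since $\mathcal L_\varphi$ is bounded, $\delta$ is injective on $\mathcal A_0$. Injectivity of the Haagerup norm then gives a representation
$$x=\sum_{i=1}^m a_i\otimes b_i,\qquad a_i\in\mathcal A_0,\quad b_i\in\mathcal B_0,\quad\|\delta a\|_c\le1,\quad\|b\|_r\le1.$$

Let $M=M(a)$. Let $u_1,\dots,u_n\in\mathbb C^m$ be orthonormal left singular vectors of $M$ for all its singular values greater than $\varepsilon$. Let $Q$ be the projection onto their span. Then
$$n\le N,\qquad\|(1-Q)M\|\le\varepsilon,\qquad u_k=Mc_k\ \text{ with }\ \|c_k\|\le1/\varepsilon.$$

Regard $a$ as a column, and set $a'=(1-Q)a$. We have $\|\delta a'\|_c\le1$ and $M(a')=(1-Q)M$. Theorem 3.1 gives $\|a'\|_c\le2\varepsilon$. Moreover,
$$x=\sum_i a_i'\otimes b_i+\sum_{k=1}^n v_k\otimes w_k,\qquad v_k=\sum_i\overline{u_k(i)}\,a_i,\quad w_k=\sum_i u_k(i)\,b_i.$$
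By (2), the first sum has maximal norm at most $2\varepsilon$.

**Step 3: the remaining part.** Since $u_k$ is a unit vector, $\|\delta v_k\|\le\|\delta a\|_c\le1$. Hence $v_k\in\mathcal L_\varphi$. The identity $u_k=Mc_k$ shows that $w_k$ is a slice of $x$:
$$w_k=\sum_{j=1}^N c_k(j)\,(f_j\otimes\mathrm{id})(x).$$
By (3), $w_k\in R\,\mathcal L_\psi$, where $R=\varepsilon^{-1}\sum_j\|f_j\|$ does not depend on $x$.

So $\Omega$ lies within distance $2\varepsilon$ of the set
$$\Big\{\sum_{k=1}^N v_k\otimes w_k:v_k\in\mathcal L_\varphi,\ w_k\in R\,\mathcal L_\psi\Big\},$$
which is totally bounded. As $\varepsilon$ was arbitrary, $\Omega$ is totally bounded, and $\Lambda$ is a Lip-norm.

It follows that $\operatorname{mk}_\Lambda$ is bounded and metrizes the weak\* topology on the state space of $A\otimes_{\max}B^{\rm op}$. Restricting along $F\mapsto\omega_F$ gives the assertions about $\Delta_\Lambda$. ∎

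## 5. Stability and chaining

The inclusion-and-slice scheme and the telescoping identity below follow [ABELO, §6]. The additional point is that the Haagerup norm contracts under slicing by any state of a *maximal* tensor product.

**Lemma 5.1.** *Let $P',P,Q',Q$ be C\*-algebras, and let $\theta$ be a state on $P'\otimes_{\max}Q'$. Give $P'\odot P$ and $Q'\odot Q$ the minimal norms. Then the map*
$$R_\theta\big((p'\otimes p)\otimes(q'\otimes q)\big)=\theta(p'\otimes q')\,p\otimes q$$
*is contractive for $\|\cdot\|_{sh}$.*

*Proof.* The GNS construction gives commuting representations $\pi_1,\pi_2$ and a unit vector $\zeta$ with
$$\theta(p'\otimes q')=\langle\pi_1(p')\pi_2(q')\zeta,\zeta\rangle.$$
Write $z=\sum S_i\otimes T_i$, with $S_i\in P'\odot P$ and $T_i\in Q'\odot Q$. Only finitely many elements $q'$ occur in the $T_i$. Choose a finite orthonormal family $(e_k)$ whose span contains all the corresponding vectors $\pi_2(q')\zeta$.

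Represent $P$ and $Q$ faithfully, and let $V_\eta$ denote the operator $h\mapsto\eta\otimes h$. Define
$$s_{ik}=V_\zeta^*(\pi_1\otimes\mathrm{id})(S_i)V_{e_k}\in P,\qquad t_{ik}=V_{e_k}^*(\pi_2\otimes\mathrm{id})(T_i)V_\zeta\in Q.$$
Expanding $\pi_2(q')\zeta$ in the family $(e_k)$ gives $R_\theta z=\sum_{i,k}s_{ik}\otimes t_{ik}$. Since $\sum_kV_{e_k}V_{e_k}^*\le1$, we have $\|s\|_r\le\|S\|_r$ and $\|t\|_c\le\|T\|_c$. Thus $\|R_\theta z\|_h\le\|z\|_h$. Since $R_\theta(z^*)=(R_\theta z)^*$, the same bound holds for $\|\cdot\|_{sh}$. ∎

**Proof of Theorem A(2).** Let $\theta=\omega_E$, and define $I(a\otimes y)=(1\otimes a)\otimes(1\otimes y)$. By (1),
$$\omega_{E\otimes F}-\omega_{E\otimes G}=(\omega_F-\omega_G)\circ R_\theta,\qquad R_\theta I=\mathrm{id}.$$
So it suffices to show that both $I$ and $R_\theta$ contract $\Lambda$.

By (6), the map $a\mapsto1\otimes a$ is 1-Lipschitz. Hence $I$ contracts $\Lambda$ by (4).

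For $R_\theta$, apply Lemma 5.1 with $P=B(H_A)$ and $Q=B^{\rm op}$, and then (6):
$$\|(\delta\otimes\mathrm{id})R_\theta z\|_{sh}\le\big\|\big((\mathrm{id}\otimes\delta)\otimes\mathrm{id}\big)z\big\|_{sh}\le\|(\delta_\times\otimes\mathrm{id})z\|_{sh}.$$
The same argument applies to the second leg. Adding the two estimates gives $\Lambda(R_\theta z)\le\Lambda(z)$. ∎

**Proof of Theorem A(3).** For $x\in\mathcal A\odot\mathcal C^\circ$, the definitions give
$$(\omega_{G_1F_1}-\omega_{G_2F_2})(x)=(\omega_{G_1}-\omega_{G_2})\big((F_1\otimes\mathrm{id})x\big)+(\omega_{F_1}-\omega_{F_2})\big((\mathrm{id}\otimes G_2^\sharp)x\big).\tag{9}$$
Apply (4) and take the supremum over $\Lambda(x)\le1$. ∎

**Remark 5.2.** If $A$ is separable and infinite-dimensional, no metric $d$ inducing the weak topology on $\mathrm{UCP}(A,A)$ satisfies chaining for all maps.

Indeed, the state space is weak\* compact and metrizable, but not norm compact. So there are states $\varphi_n\to\varphi$ weak\* and elements $0\le a_n\le1$ with $\varphi_n(a_n)\to s$ and $\varphi(a_n)\to t\ne s$. Choose distinct states $\psi_0,\psi_1$, and put
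$$F_n(x)=\psi_0(x)(1-a_n)+\psi_1(x)a_n.$$
Regard states as UCP maps into $\mathbb C1$. Chaining would give $d(\varphi_nF_n,\varphi F_n)\le d(\varphi_n,\varphi)\to0$. But $\varphi_nF_n$ and $\varphi F_n$ converge to different states.

## 6. Proof of Theorem B

Let $(\xi_g)$ be the standard basis of $\ell^2(\Gamma)$, and put $\xi=\xi_e$. The algebra $\mathcal A$ is spanned by the $\lambda_g$, and $b^{\rm op}(a\xi)=ab\xi$.

**Chaining.** The kernel $(s,t)\mapsto\phi(st^{-1})$ is positive semidefinite with diagonal 1. Its Schur multiplier $\Phi$ on $B(\ell^2\Gamma)$ is therefore UCP. Comparing matrix entries shows that
$$\Phi(a)=M_\phi(a),\qquad\Phi(\delta a)=\delta(M_\phi a)\qquad(a\in\mathcal A).$$
The adjoint of $M_\phi$ is $\lambda_g^{\rm op}\mapsto\phi(g^{-1})\lambda_g^{\rm op}$. It is implemented in the same way by the UCP Schur multiplier $\Phi'$ with kernel $\phi(s^{-1}t)$.

Thus $M_\phi$ and $M_\phi^\sharp$ are 1-Lipschitz, and Theorem A(3) gives chaining for $\Delta_\Lambda$. Applying $\Phi\otimes\mathrm{id}\otimes\mathrm{id}_2$ and $\mathrm{id}\otimes\Phi'\otimes\mathrm{id}_2$ to (5) shows that $M_\phi\otimes\mathrm{id}$ and $\mathrm{id}\otimes M_\phi^\sharp$ also contract $K$. So (9) gives chaining for $\Delta_K$.

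**The upper bound.** Let $p$ be the projection onto $\mathbb C\xi$, and define $m(s\otimes t)=spt$. In trace norm,
$$\Big\|\sum s_ipt_i\Big\|_1\le\sum\|s_i\xi\|\,\|t_i^*\xi\|\le\|s\|_c\|t\|_r.$$
Hence $\|m(z)\|_1\le\|z\|_{sh}$.

For $x\in\mathcal A\odot\mathcal A^{\rm op}$, the operator $X=m(x)$ has a finitely supported matrix. Since $D\xi=0$, we have $DX=m((\delta\otimes\mathrm{id})x)$ and $XD=-m((\mathrm{id}\otimes\delta)x)$. Therefore
$$\|DX\|_1+\|XD\|_1\le\Lambda(x).\tag{10}$$

Let $F,G$ be trace-preserving UCP maps, and define $T(a\xi)=(F-G)(a)\xi$. The Kadison–Schwarz inequality gives $\|T\|\le2$. Also $T\xi=T^*\xi=0$ and
$$(\omega_F-\omega_G)(x)=\operatorname{Tr}(TX).$$
Let $D^+$ be the inverse of $D$ on $\xi^\perp$, extended by zero on $\xi$. Then
$$\operatorname{Tr}(TX)=\operatorname{Tr}(TD^+\cdot DX)=\operatorname{Tr}(XD\cdot D^+T).$$
Averaging these two expressions and using (10) gives
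$$\Delta_\Lambda(F,G)\le\tfrac12\max(\|TD^+\|,\|D^+T\|)\le1/\ell_0.\tag{11}$$

**The formula.** For $F=M_\phi$ and $G=M_\psi$, the operator $T$ is multiplication by $\phi-\psi$. So (11) gives the required upper bound. For the lower bound, take $x=\lambda_g\otimes(\lambda_g^*)^{\rm op}$. Then $\Lambda(x)\le2\ell(g)$ and $(\omega_F-\omega_G)(x)=\phi(g)-\psi(g)$.

**The topology.** Let $P$ be the finite-rank projection onto the span of $\{\xi_g:\ell(g)\le R\}$. Write
$$T=T(1-P)+(1-P)TP+PTP.$$
The contributions of these three terms to $|\operatorname{Tr}(TX)|$ are at most
$$\frac2R\|DX\|_1,\qquad\frac2R\|XD\|_1,\qquad\frac{\|PTP\|}{\ell_0}\|DX\|_1.$$
Thus $\Delta_\Lambda(F,G)\le2/R+\|PTP\|/\ell_0$. The finitely many entries of $PTP$ are values of $\omega_F-\omega_G$ at fixed elements. Hence weak convergence implies $\Delta_\Lambda$-convergence.

Conversely, $\Delta_\Lambda$-convergence implies convergence of the Choi states on a dense subalgebra, and so implies weak convergence. ∎

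## 7. The Kasparov distance

Whenever $\Delta_K(F,G)$ is finite, homogeneity gives
$$|(\omega_F-\omega_G)(x)|\le\Delta_K(F,G)\,K(x).$$
The Choi state of the map $\tau(\cdot)1$ is the product state $\tau\otimes\tau$.

### 7.1 The role of amenability

The following is a standard spectral radius argument. A related obstruction for non-amenable groups goes back to Connes [Co].

**Lemma 7.1.** *Let $(\mathcal C,H,D)$ be a spectral triple. Let $\theta:\mathcal C\to\mathbb C$ be a unital linear functional with $\theta(x^*x)\ge0$ for all $x$. If $|\theta(x)|\le c(\|x\|+\|\delta x\|)$ for all $x$, then $|\theta(x)|\le\|x\|$ for all $x$.*

*Proof.* Put $y=x^*x$ and $n=2^k$. Repeated use of Cauchy–Schwarz, followed by the Leibniz rule, gives
$$|\theta(x)|^{2n}\le\theta(y^n)\le c\big(\|y\|^n+n\|y\|^{n-1}\|\delta y\|\big).$$
Take $2n$-th roots and let $k\to\infty$. ∎

**Proof of Theorem C(1).** If the distance were $c<\infty$, then $|\mu_\tau(x)|\le\|x\|_{\min}+cK(x)$. By Lemma 7.1 and density, $\mu_\tau$ would be continuous for the minimal norm on $B\odot B^{\rm op}$. By Kirchberg's theorem [BO, Theorem 6.2.7], this is equivalent to amenability of $\tau$. ∎

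**Proof of Proposition D.** Suppose $\omega_E$ is min-continuous. Slicing by $\omega_E$ is then contractive for the minimal norm. So (6) gives
$$K((\omega_E\otimes\mathrm{id})z)\le K(z),\qquad K(1\otimes x)=K(x).$$
Together with (1), these give equality of the two distances.

Now suppose $c=\Delta_K(E\otimes F,E\otimes G)$ is finite. Choose $x\in\mathcal A\odot\mathcal B^\circ$ with $(\omega_F-\omega_G)(x)=1$. For $y$ in the dense subalgebra of the ancilla,
$$|\omega_E(y)|\le cK(y\otimes x)\le c\big(K(y)\|x\|_{\min}+\|y\|_{\min}K(x)\big).$$
By Lemma 7.1, $\omega_E$ is min-continuous. ∎

### 7.2 Proof of Theorem C(2)

Let $n_k=16^k$. Let $B$ be the AF algebra of sequences $a=(a_k)_{k\ge1}$, with $a_k\in M_{n_k}$, such that $\|a_k-\chi(a)1\|\to0$ for some scalar $\chi(a)$. Let $\mathcal B$ consist of the sequences with $a_k=\chi(a)1$ for all large $k$. The state $\tau(a)=\sum_k2^{-k}\operatorname{tr}(a_k)$, with normalized traces, is tracial and faithful.

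Choose a finite $\frac12$-net $V_k$ in the unit sphere of $\mathbb C^{n_k}$. On the Hilbert space
$$H=\bigoplus_k\bigoplus_{v\in V_k}(\mathbb C^{n_k}\oplus\mathbb C),$$
let $a$ and $D$ act in the block $(k,v)$ by
$$\begin{pmatrix}a_k&0\\0&\chi(a)\end{pmatrix}\qquad\text{and}\qquad k\begin{pmatrix}2&v\\v^*&2\end{pmatrix}.$$
For each $k$ there are finitely many blocks of $D$, and they have spectrum in $[k,3k]$. So $D$ has compact resolvent. The block $(k,v)$ of $\delta a$ is
$$k\begin{pmatrix}0&-(a_k-\chi(a))v\\v^*(a_k-\chi(a))&0\end{pmatrix}.\tag{12}$$
The net property gives $\|\delta a\|\ge\frac k2\|a_k-\chi(a)\|$. Hence $\mathcal L_\chi$ lies in the compact set $\{a:\|a_k\|\le2/k\text{ for all }k\}$, and the triple is metric.

Identify $B^{\rm op}$ with $B$ by transposition, and give it the same triple. Then $\mu_\tau(a\otimes b)=\tau(ab^t)$. In the tensor square of the $k$-th summand, put
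$$x_k=\frac1{n_k}\sum_{i,j}e_{ij}\otimes e_{ij}.$$
This is the projection onto the vector $n_k^{-1/2}\sum_i e_i\otimes e_i$. For every unit vector $v$, it follows that $\|x_k(v\otimes1)\|=n_k^{-1/2}=4^{-k}$.

By (12), $\|(\delta\otimes\mathrm{id})x_k\|_{\min}=k4^{-k}$. The same holds in the other leg, so $K(x_k)\le2k4^{-k}$ by (7). On the other hand,
$$\mu_\tau(x_k)=2^{-k},\qquad(\tau\otimes\tau)(x_k)=4^{-k}n_k^{-2}\le2^{-k-1}.$$
Thus $\Delta_K(\mathrm{id},\tau(\cdot)1)\ge2^{k-2}/k$ for every $k$, and the distance is infinite.

Since $B$ is nuclear, both functionals are states on $B\otimes_{\min}B$. So the external square of this spectral metric space has infinite diameter. ∎

### 7.3 Proof of Theorem C(3)

Write the elements of $\Gamma=(\mathbb Z/2)\wr\mathbb Z$ as $(\eta,z)$, with $z\in\mathbb Z$ and $\eta:\mathbb Z\to\mathbb Z/2$ finitely supported. The product is
$$(\eta,z)(\eta',z')=(\eta+\eta'(\cdot-z),\,z+z').$$
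Let $\ell$ be the word length for the generators $(0,1)$ and $(1_{\{1\}},1)$ and their inverses.

Place lamp $j$ on the edge $[j-1,j]$. Right multiplication by a generator or its inverse moves across one edge, with the option of switching its lamp. So $\ell(\eta,z)$ is the length of a shortest walk from $0$ to $z$ that crosses every lit edge. If $[\alpha,\beta]$ is the smallest interval containing $0$, $z$ and all lit edges, then
$$\ell(\eta,z)=2(\beta-\alpha)-|z|.\tag{13}$$

Let $s_j=(1_{\{j\}},0)$. Left multiplication by $s_j$ switches lamp $j$. Put
$$p_n=\prod_{j=1}^n\frac{1+\lambda_{s_j}}2,\qquad f_N=\sum_{n=1}^Np_n.$$

**Lemma 7.2.** $C_0:=\sup_N\|\delta f_N\|<\infty$.

This estimate is a discrete relative of Burnol's observation that $\log|x|$ and its Fourier conjugate have a bounded commutator over a local field [Bu].

*Proof.* Both $D$ and $f_N$ decompose over the orbits of $\langle s_1,\dots,s_N\rangle$ acting on the left. Identify the $\ell^2$-space of one orbit with $(\mathbb C^2)^{\otimes N}$, using lamps $1,\dots,N$. Let $Z$ be the projection onto the unlit basis vector, and let $Y$ be the projection onto $2^{-1/2}(1,1)$. Then $\|ZY\|=2^{-1/2}$ and
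$$p_n=Y^{\otimes n}\otimes1^{\otimes(N-n)}.$$
Put $q_k=1^{\otimes k}\otimes Z^{\otimes(N-k)}$.

On the orbit, $\alpha$ and $z$ are constant. The endpoint $\beta$ is the maximum of a constant $k_0\ge0$ and the indices of the lit lamps in $\{1,\dots,N\}$. By (13), on this orbit
$$D=\text{constant}-2\sum_{k_0\le k<N}q_k.$$
The projections $q_k$ and $p_n$ commute when $n\le k$. Hence
$$[D,f_N]=-2\sum_{d\ge1}(W_d-W_d^*),\qquad W_d=\sum_{k_0\le k\le N-d}q_kp_{k+d}.$$

Fix $d$, and write
$$T_k=q_kp_{k+d}=Y^{\otimes k}\otimes(ZY)^{\otimes d}\otimes Z^{\otimes(N-k-d)}.$$
Then $\|T_k\|=2^{-d/2}$. If $k'\ge k+d$, there are $k'-k-d$ positions at which $T_k$ has the factor $Z$ and $T_{k'}$ has the factor $Y$. Multiplying norms position by position gives, for all $k,k'$,
$$\|T_k^*T_{k'}\|,\ \|T_kT_{k'}^*\|\le\gamma(k-k')^2,\qquad\gamma(j)=2^{-d/2}\,2^{-\max(|j|-d,0)/4}.$$
Under these bounds, the Cotlar–Stein lemma [St, Chapter VII, §2] gives
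$$\|W_d\|\le\sum_{j\in\mathbb Z}\gamma(j)\le2^{-d/2}(2d+12).$$
Therefore $\|[D,f_N]\|\le4\sum_{d\ge1}2^{-d/2}(2d+12)$, independently of $N$ and of the orbit. ∎

Write $f_N=\sum_g c_g\lambda_g$. Then $\sum_gc_g=N$, while $c_e=\sum_{n=1}^N2^{-n}<1$. By Lemma 7.2, the Connes distance between the trivial character and $\tau$ is infinite.

To pass to channels, let $r_g=(\lambda_g^*)^{\rm op}$, which is the right regular representation. Put
$$x_N=\sum_gc_g\,\lambda_g\otimes r_g.$$
The unitary $\xi_s\otimes\zeta\mapsto\xi_s\otimes r_s\zeta$ conjugates $\delta(f_N)\otimes1$ to $(\delta\otimes\mathrm{id})x_N$. So the latter has norm at most $C_0$.

The unitary $\xi_s\mapsto\xi_{s^{-1}}$ commutes with $D$ and interchanges $\lambda$ and $r$. Applying it in both legs and flipping the legs gives the same bound for $(\mathrm{id}\otimes\delta)x_N$.

By (7), $K(x_N)\le2C_0$. But $\mu_\tau(x_N)=N$ and $(\tau\otimes\tau)(x_N)=c_e<1$. Hence $\Delta_K(\mathrm{id},\tau(\cdot)1)=\infty$. ∎

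Both of these channels are Fourier multipliers. By Theorem B, their $\Delta_\Lambda$-distance is exactly $\frac12$.
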